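# Embeddings of maximal tori in orthogonal groups over global fields and $p$-adic function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide when an orthogonal group contains a maximal torus of a given type over two classes of fields: global fields of any characteristic, and function fields of curves over non-archimedean local fields of odd residue characteristic. In the second case the answer is a finite system of parity conditions on a graph. These systems include the 3-colouring problem for graphs.

## Introduction

Let $q$ be a quadratic space of dimension $2n$, and let $(E,\sigma)$ be an étale algebra with involution of rank $2n$. Over a global field of characteristic $\ne2$, Bayer-Fluckiger [B, 3.2.1] determined when $O(q)$ contains a maximal torus of type $(E,\sigma)$, following work of Prasad–Rapinchuk [PR] and Lee [L]. Over the same fields, Bayer-Fluckiger, Lee and Parimala [BLP1], [BLP2] treated all classical groups, and expressed the obstruction as a linear form on a finite group. This paper enlarges the class of ground fields.

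We first remove the hypothesis on the characteristic (Theorem 2.1.2). The Brauer–Manin obstruction was known to be the only one in characteristic 2 by [DH], and we make it explicit by adapting the argument of [B]. Our main result concerns fields of cohomological dimension three.

**Theorem.** *Let $K$ be the function field of a curve over a non-archimedean local field of odd residue characteristic, and let $q$ and $(E,\sigma)$ be defined over $K$. Let $\mathcal C(E,q)$ be the finite set of labellings of a finite graph constructed in 3.3 and 4.2. Then $O(q)$ contains a maximal torus of type $(E,\sigma)$ if and only if ${\rm disc}(q)={\rm disc}(E)$ and some element of $\mathcal C(E,q)$ is balanced at every vertex.*

This is Theorem 4.2.1. Being balanced is a finite list of conditions on valuations, discriminants and sums of Hilbert symbols. It takes the place of the connectedness condition of [B]. Nothing is assumed about the curve, the form or the algebra, and $E$ may be wildly ramified.

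The Hasse principle holds, given the discriminant condition, when the Galois group of $E$ has cyclic Sylow 2-subgroups (Corollary 4.1.3). In general the conditions are not linear: already in dimension 12, they encode the 3-colourings of an arbitrary connected graph (§5). Function fields over local fields of residue characteristic 2 are not treated.

Over such fields $K$, torsors under tori are studied in [CPS], [HS] and [CHHKPS], and homogeneous spaces of ${\rm SL}_n$ in [Li]. We use the patching theorems of Harbater, Hartmann and Krashen [HHK1], [HHK2]. Patching alone gives a condition involving all models of $K$ and infinitely many square classes. Two further results make it finite: the solution of systems of transfer equations over global fields (Theorem 2.2.1), and a periodicity property of exceptional curves (Proposition 3.4.1).

## §1. Notation and basic facts

### 1.1. Quadratic spaces and maximal tori

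Let $k$ be a field. A quadratic space is a quadratic form with non-degenerate polar form. In even dimension, ${\rm disc}(q)$ is the signed discriminant (the Arf invariant in characteristic 2), and $c(q)\in{\rm Br}_2(k)$ is the class of the Clifford algebra. We refer to [Sch] for Witt rings, transfers, and the theorems of Springer and Jacobson.

Let $F$ be an étale $k$-algebra of rank $n$. Let $E$ be a quadratic étale $F$-algebra, with involution $\sigma$ and norm form $\theta(x)=x\sigma(x)$. For $\alpha\in F^\times$, set
$$q_\alpha={\rm Tr}_{F/k}(\langle\alpha\rangle\theta).$$
We say that $O(q)$ contains a maximal torus of type $(E,\sigma)$, or that $(E,q)$ is *realizable*, if the space of $q$ can be identified with $E$ so that the torus $U(E,\sigma)$ acts by isometries.

The non-degenerate invariant forms on $E$ are the $q_\alpha$, as one sees over a separable closure. So realizability means that $q\simeq q_\alpha$ for some $\alpha$ (cf. [B, 1.3.1]). We call such an $\alpha$ a *solution*. This property depends only on $\alpha$ modulo norms from $E$. The $q_\alpha$ are twists of each other by a connected group, so they have a common discriminant, denoted by ${\rm disc}(E)$.

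### 1.2. Square classes

Write ${\rm Sq}(D)=D^\times/D^{\times2}$. In odd characteristic, a purely inseparable extension changes neither the square classes nor the Witt ring.

Call an injective or surjective homomorphism of abelian groups a *2-equivalence* if its kernel and cokernel are uniquely 2-divisible. It then induces an isomorphism modulo 2. If it is equivariant for a finite group $H$, the induced map on $H$-invariants is again a 2-equivalence. This follows from the cohomology sequence, because a 2-divisible group killed by $|H|$ has odd exponent.

### 1.3. Patching

Let $R$ be a complete discrete valuation ring with finite residue field of odd characteristic. Let $\mathcal X$ be a normal projective $R$-curve with function field $K$. We call the irreducible components $x$ of the closed fibre the *vertices*. The completion $K_x$ has as residue field a global field $\kappa(x)$.

For a closed point $P$, let $K_P$ be the fraction field of $\widehat{\mathcal O}_{\mathcal X,P}$. A branch $\wp$ of the closed fibre at $P$, lying on $x$, corresponds to a place $v$ of $\kappa(x)$. The completion $K_\wp$ of $K_P$ contains $K_x$, has the same uniformizer, and has residue field $\kappa(x)_v$. We write $F_x,F_P,F_\wp$ for the base changes of $F$.

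Let $\mathcal P$ be a finite set of closed points that meets every component and contains the intersections of distinct components. Each component $U$ of its complement in the closed fibre has an associated field $K_U\subset K_x$. We use four results.

* **(P1)** Let torsors under a linear algebraic $K$-group be given over all the $K_U$ and all the $K_P$, $P\in\mathcal P$. If they are isomorphic over the $K_\wp$, they come from a torsor over $K$ [HHK2, 2.3, 3.5].
* **(P2)** A quadratic space of dimension $\ne2$ that is isotropic over all these $K_U$ and $K_P$ is isotropic over $K$ ([HHK1, 4.2], [HHK2, §9]).
* **(P3)** A $K$-variety with a $K_x$-point has a $K_U$-point for some dense open $U\subset x$ [HHK2, 5.8].
* **(P4)** The completion of $K$ at any discrete valuation contains some $K_x$, or $K_P$ for some closed point $P$ [HHK2, 7.4].

## §2. Global fields

### 2.1. A criterion in every characteristic

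**Lemma 2.1.1.** *Suppose that $k$ is a local field, that $E$ is a field, and that $\beta\in F^\times$ is not a norm from $E$. Then $c(q_{\alpha\beta})\ne c(q_\alpha)$.*

**Proof.** The real case is clear, and the non-archimedean case of characteristic $\neq2$ is [M, 2.7]. In characteristic 2, we must show that the transfer preserves the class of the anisotropic form of dimension 4. It suffices to treat totally ramified and unramified extensions.

If $F/k$ is totally ramified, this form is $\langle1,\pi_F\rangle\theta_0$, where $\theta_0$ is the norm form of the unramified quadratic extension of $k$. The bilinear form ${\rm Tr}\langle1,\pi_F\rangle$ has even rank, and its determinant is the uniformizer $N(\pi_F)$. The claim follows.

If $F/k$ is unramified, the form is $\langle1,\pi_k\rangle\theta_1$, with $\theta_1$ unimodular of non-trivial Arf invariant. The same holds for ${\rm Tr}\,\theta_1$, and the claim follows again. ∎

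Let $k$ be any global field. Write $F=\prod_{i\in I}F_i$ with the $F_i$ fields, and $E=\prod E_i$ accordingly. Let $\Sigma_i$ be the set of places of $k$ above which some place of $F_i$ does not split in $E_i$. Join $i$ and $j$ if $\Sigma_i\cap\Sigma_j\neq\emptyset$. For $J\subset I$, set $\Sigma_J=\bigcup_{i\in J}\Sigma_i$. For $v$ real, let $m_v$ be the number of real places of $F$ above $v$ that become complex in $E$.

**Theorem 2.1.2.** *The pair $(E,q)$ is realizable if and only if the following conditions hold.*

(i) *We have ${\rm disc}(q)={\rm disc}(E)$, the form $q$ is hyperbolic at every $v\notin\Sigma_I$, and $|{\rm sign}_v(q)|\le2m_v$ at every real $v$.*

(ii) *For every connected component $J$ of $I$, the number of $v\in\Sigma_J$ with $c(q)_v\neq0$ is even.*

**Proof.** By Lemma 2.1.1 and the local classification of forms, (i) is equivalent to realizability at all places. Let $\alpha$ be a solution at $v$, and let $q_{\alpha,J}$ be the summand of $q_\alpha$ indexed by a component $J$. It is Witt equivalent to $q$ if $v\in\Sigma_J$, and hyperbolic otherwise. For a global solution, reciprocity for $c(q_{\alpha,J})$ therefore gives (ii).

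Conversely, choose local solutions, equal to 1 at almost all places. Let $s_i$ be the number of places of $F_i$ at which they are not norms. Lemma 2.1.1, reciprocity for $c(q_{1,J})$ and (ii) show that $\sum_{i\in J}s_i$ is even.

If $i\ne j$ are joined, then $\Sigma_i\cap\Sigma_j$ contains a finite place $v$, by Chebotarev's theorem (cf. [B, 2.2.2]). Multiply the solution at $v$ by a non-norm at one place of $F_i$ and at one place of $F_j$. It remains a solution, and $s_i,s_j$ change parity. In this way we make every $s_i$ even.

Class field theory now gives $\alpha\in F^\times$ that agrees with the local solutions modulo norms. By the Hasse–Minkowski theorem ([P] in characteristic 2), we have $q_\alpha\simeq q$. ∎

### 2.2. Systems of transfer equations

Let $\kappa$ be a global field of characteristic $\ne2$, and let $A=A_0\times A_1$ be a non-zero étale $\kappa$-algebra. Let $\varphi_1,\dots,\varphi_m\in W(A)$ have even rank on every factor of $A_0$ and odd rank on every factor of $A_1$. Given $\psi_1,\dots,\psi_m\in W(\kappa)$, consider the system
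$$\mathrm{Tr}_{A/\kappa}(\langle u\rangle\varphi_j)=\psi_j\qquad(j=1,\dots,m)\tag{$*$}$$
in the unknown $u\in A^\times$.

Let $N(u)$ be the norm to $\kappa$ of the $A_1$-component of $u$. The left-hand side has discriminant $N(u)\,{\rm disc}({\rm Tr}\,\varphi_j)$. So the following condition is necessary.

**(D)** For each $j$, the classes $\psi_j$ and ${\rm Tr}\,\varphi_j$ have the same rank modulo 2. The quotient $\delta\in{\rm Sq}(\kappa)$ of their discriminants is independent of $j$, and is trivial if $A_1=0$.

Call a finite non-empty set $S$ of places *large* if:

* it contains the archimedean places, the dyadic places and the places ramified in $A$;
* the $\varphi_j$ and $\psi_j$ have diagonal representatives whose entries are $S$-units;
* the rings of $S$-integers of $\kappa$ and of the factors of $A$ are principal.

Fix such a set. Let $Z_v\subset{\rm Sq}(A_v)$ be the set of solutions of $(*)$ over $\kappa_v$. Let $(\ ,\ )_v$ be the sum of the Hilbert symbols of the factors of $A_v$, with values in $\mathbf Z/2$. Let $\mathcal U\subset{\rm Sq}(A)$ be the finite group of classes of $S$-units, and set
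$$B=\{\beta\in\mathcal U\mid(\beta,z)_v=0\text{ for all }v\notin S\text{ and all }z\in Z_v\}.$$

The group $B$ is obtained by a finite computation. Let $M/\kappa$ be the finite Galois extension generated by the conjugates of $A$ and the square roots of the conjugates of its $S$-units. It is unramified outside $S$. For $v\notin S$, Springer's theorem turns $(*)$ into equations between transfers of forms over finite fields. Such a transfer is determined by the degree of the extension and by the rank and determinant of the form. Hence the set of linear forms $(\cdot,z)_v$ on $\mathcal U$, for $z\in Z_v$, depends only on the Frobenius class of $v$ in ${\rm Gal}(M/\kappa)$.

**Theorem 2.2.1.** *Assume* (D), *and let $z_v\in Z_v$ be given for $v\in S$. Then $(*)$ has a solution $u\in A^\times$ with class $z_v$ at every $v\in S$ if and only if*
$$\sum_{v\in S}(\beta,z_v)_v=0\quad\text{for all }\beta\in B.$$

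When $A_1\ne0$, the Hasse invariants in $(*)$ depend quadratically on $u$, so the argument of 2.1 does not suffice. We add the classical device of a last auxiliary prime controlled by reciprocity. Related quadratic problems over number fields are studied in [BN].

**Proof.** Necessity is Hilbert reciprocity. For the converse, note that a unit class at $v\notin S$ is a solution if and only if its image under $N$ is $\delta$. Let $C_v$ be the group of unit classes in ${\rm Sq}(A_v)$ on which $N$ is trivial.

**Step 1.** The linear form $\sum_{v\in S}(\cdot,z_v)_v$ on $\mathcal U$ vanishes on $B$. It is therefore a sum of forms $(\cdot,z_v)_v$ with $v\notin S$ and $z_v\in Z_v$. By Chebotarev's theorem we may take these places to be distinct; let $S'$ be their set. Choose unit solutions $z_v$ at all remaining places.

The family $z=(z_v)$ lies in the restricted product $V$ of the ${\rm Sq}(A_v)$, and is orthogonal to $\mathcal U$. Since $N(z_v)=\delta$ for all $v$, it is also orthogonal to $(1,\lambda)\in A_0\times A_1$ for every $\lambda\in\kappa^\times$.

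The subgroup $C=\prod_{v\notin S}C_v$ of $V$ is compact. An element of $A^\times$ is orthogonal to $C_v$ exactly when its valuations above $v$ are even on $A_0$ and all of the same parity on $A_1$. As $S$ is large, the annihilator of $C$ in ${\rm Sq}(A)$ is thus generated by $\mathcal U$ and the elements $(1,\lambda)$.

By class field theory, $V$ is self-dual, and ${\rm Sq}(A)$ is a discrete subgroup equal to its own annihilator. So $z$ lies in the closed subgroup ${\rm Sq}(A)\,C$. We obtain $u\in A^\times$ with $u=z_v$ for $v\in S$ and $u\in z_vC_v$ for $v\notin S$. It is a solution at all places outside $S'$.

**Step 2.** Let $X={\rm Hom}_\kappa(A,M)$, and let $X_1\subset X$ be the subset belonging to $A_1$. Call $e\subset X$ *even* if $|e\cap X_1|$ is even. The even subsets form a group under symmetric difference.

For $\lambda\in M^\times$, let $\lambda^e\in A^\times$ be the norm, from $A\otimes M=M^X$, of the element equal to $\lambda$ on $e$ and to 1 elsewhere. If $e$ is even, then $N(\lambda^e)$ is a square.

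Let $v\notin S$. Suppose that $\lambda$ is a non-square unit at one place of $M$ above $v$, and a square at the others. Then the $\lambda^e$ with $e$ even run through $C_v$, because norms of finite fields preserve non-squares.

We use Dirichlet's theorem in the following form. Let square classes be given at the places of $M$ above a finite set $T\supset S$. Then some $\lambda\in M^\times$ has these classes and has odd valuation at exactly one further place, which lies over a place of $\kappa$ split completely in $M$. Indeed, the idele class group of $M$ modulo squares and units outside $T$ is finite, and each of its classes contains a set of places of positive Dirichlet density.

If $|X_1|\le2$, let $\mathcal E$ be the set of all even subsets. Otherwise fix a two-element subset $e_\infty\subset X_1$, and let $\mathcal E$ be the set of even $e$ with $|e\cap e_\infty|=1$. In the second case $\mathcal E$ is the complement of a proper subgroup. So in both cases it generates the group of even subsets.

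Choose successively elements $\lambda_e$, for $e\in\mathcal E$, with distinct new completely split places $v_e$. We take them to be squares above $S$, and prescribe their unit classes above $S'$ so that
$$u'=u\prod_{e\in\mathcal E}\lambda_e^{\,e}$$
has class $z_v$ at all $v\in S\cup S'$. Then $u'$ is a solution at all places other than the $v_e$. The place of $M$ at which $\lambda_e$ has odd valuation identifies $A_{v_e}$ with $\kappa_{v_e}^X$. The coordinate $u'_x$ has odd valuation exactly for $x\in e$.

**Step 3.** At $v_e$, the element $-1$ and all entries of the $\varphi_j,\psi_j$ are squares, and so is $N(u')$. All the equations $(*)$ therefore reduce at $v_e$ to the single condition
$$h_e(u'):=\sum_{\{x,y\}\subset X_1,\ x\ne y}(u'_x,u'_y)=0.$$
If $|X_1|\le2$ this holds automatically, and $u'$ is a solution at all places.

Suppose that $|X_1|\ge3$. Multiplying the two coordinates in $e_\infty$ by a non-square unit $\eta$ changes $h_e$ by $(\eta,\prod_{x\in e_\infty}u'_x)=1$. Apply Dirichlet's theorem once more. Take $\lambda$ to be a non-square unit at the distinguished place above $v_e$ whenever $h_e(u')=1$, and a square at every other place above $S\cup S'\cup\{v_e\}_{e\in\mathcal E}$.

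Then $u'\lambda^{e_\infty}$ is a solution at all places except possibly the one new place. There the two sides of each equation have the same rank modulo 2 and the same discriminant. Their difference has trivial Clifford invariant by reciprocity, so it vanishes. The Hasse–Minkowski theorem finishes the proof. ∎

## §3. Local conditions

From now on $K$ is as in 1.3, and $q$ and $(E,\sigma)$ are defined over $K$.

### 3.1. Models

Let $L/K$ be a finite Galois extension splitting $E$, with group $G$. A *model* is a regular projective $R$-curve $\mathcal Y$ with function field $L$ such that:

* $G$ acts on $\mathcal Y$;
* the reduced closed fibre has strict normal crossings;
* no element of $G$ exchanges the two branches at a crossing point.

To obtain one, normalize a projective model of $K$ in $L$, apply Lipman's resolution [Lip], and blow up suitable $G$-orbits of closed points. We apply 1.3 to $\mathcal X=\mathcal Y/G$. Its *crossing points* are the images of those of $\mathcal Y$. They have two branches, and all other closed points have one. They are the edges of our graph.

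A *subdivision* of $\mathcal Y$ is obtained by repeatedly blowing up orbits of crossing points. It is again a model.

### 3.2. Closed points

Let $Q\in\mathcal Y$ be a closed point above $P$, with stabilizer $G_Q$. Let $O$ be its completed local ring, with maximal ideal $\mathfrak m$, residue field $f$ and fraction field $L_Q$. Then $K_P=L_Q^{G_Q}$.

If $Q$ is a crossing point, let $s,t$ be equations of the two branches. Otherwise let $s$ be an equation of the only branch. In that case choose $t\in O$ whose ideal is $G_Q$-stable and whose image in $O/(s)$ has odd valuation.

Such a $t$ exists. Let $H$ be a Sylow 2-subgroup of $G_Q$, and write $\mathfrak m=(s,t_0)$. We have $h(t_0)\equiv c_ht_0$ modulo $(s)+\mathfrak m^2$, where $(c_h)_{h\in H}$ is a cocycle of Teichmüller representatives. The element $t_1=|H|^{-1}\sum_h c_h^{-1}h(t_0)$ satisfies $h(t_1)=c_ht_1$ and $\mathfrak m=(s,t_1)$. Take $t=\prod_{g\in G_Q/H}g(t_1)$.

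In both cases the group $\Lambda=O^\times s^{\mathbf Z}t^{\mathbf Z}$ is $G_Q$-stable. For an intermediate field $D=L_Q^H$, where $H$ is now any subgroup of $G_Q$, call a square class *monomial* if it is represented by an element of $\Lambda^H$. Call a Witt class monomial if it has a diagonal representative with monomial entries. These notions extend factor by factor to $F_P$. (Monomial classes on regular models are a standard tool; see [Sa].)

Let $\wp$ be a branch at $Q$. If $Q$ is a crossing point, we also allow a branch at a crossing point above $Q$ on a subdivision. Such a point has the same residue field and stabilizer as $Q$, and the same group $\bar\Lambda=\Lambda/(1+\mathfrak m)$. Write $D_\wp=L_\wp^H$.

**Lemma 3.2.1.** (a) *The monomial square classes of $D$ map bijectively onto ${\rm Sq}(D_\wp)$, a group of order 8.*

(b) *An element of $D^\times$ that is a square in $L_Q$ has monomial class.*

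(c) *The monomial Witt classes map bijectively onto $W(D_\wp)$.*

(d) *Transfers between intermediate fields preserve monomial Witt classes.*

**Proof.** (a) The field $L_\wp$ has a henselian valuation with value group $\mathbf Z^2$ and residue field $f$. The values of $\Lambda$ form a subgroup of odd index. The principal units and $1+\mathfrak m$ are uniquely 2-divisible. Hence $\Lambda\to L_\wp^\times$ is a 2-equivalence, and so is $\Lambda^H\to D_\wp^\times$.

(b) Let $a$ be such an element, and let $a'\in\Lambda^H$ have the same class in $D_\wp$. Then $\sqrt{a'}\in\Lambda$, as $L_\wp^\times/\Lambda$ has no 2-torsion. The group $H$ acts on $\sqrt a$ and $\sqrt{a'}$ by the same character, so $a/a'$ is a square in $D$.

(c) Choose $s',t'\in\Lambda^H$ whose values generate the value group of $D_\wp$ modulo 2. The forms $\langle1\rangle,\langle s'\rangle,\langle t'\rangle,\langle s't'\rangle$ generate the monomial Witt classes over $W(O^H)=W(f^H)$. By Springer's theorem, they are a basis of $W(D_\wp)$ over this ring.

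(d) First consider a quadratic extension $D'=D(\sqrt a)$, where we may take $a\in\Lambda^H$ by (b). If $a$ has the class of a unit of $O^H$, take $a$ to be that unit. The monomial classes of $D'$ are then generated by those of $D$ and by the units of the étale algebra $O^H[\sqrt a]$, whose transfers are unimodular. Otherwise they are generated by those of $D$ and by $\sqrt a$, and we have ${\rm Tr}\langle1\rangle=\langle2,2a\rangle$ and ${\rm Tr}\langle\sqrt a\rangle=0$. The projection formula settles the quadratic case.

In general, let $D_2$ be the fixed field of a Sylow 2-subgroup of $H$. The algebra $D'\otimes_DD_2$ is a product of towers of quadratic extensions of $D_2$. So the transfer $\tau$ of a monomial class becomes monomial over $D_2$. Let $\tau'$ be the monomial class of $D$ that agrees with $\tau$ over $D_\wp$. By (c), we have $\tau=\tau'$ over $D_2$. As $[D_2:D]$ is odd, $\tau=\tau'$. ∎

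By (b), the form $\theta$ is monomial. Call the model *adapted* if $q$ is monomial at every closed point. By (b) again, every model is adapted if the entries of some diagonalization of $q$ are squares in $L$.

We assume from now on that the model is adapted. Let $\mathcal C_P$ be the set of monomial square classes of $F_P$ that are solutions. The lemma gives at once:

**Corollary 3.2.2.** *The set $\mathcal C_P$ has at most $8^n$ elements. For every $\wp$ as above, it maps bijectively onto the set of solutions in ${\rm Sq}(F_\wp)$.*

Thus $\mathcal C_P$ is found by a computation in the finite ring $W(K_\wp)$. The corollary also identifies $\mathcal C_P$ with $\mathcal C_{P'}$ for every crossing point $P'$ above $P$ on a subdivision.

### 3.3. Vertices

Let $x$ be a vertex, and let $\pi$ be a uniformizer of $K_x$. Let $F_x^{\rm nr}$ be the product of the maximal unramified subextensions of the factors of $F_x$. Its residue algebra $A$ is étale over $\kappa(x)$. The residue fields of $F_x$ are purely inseparable over the factors of $A$. Hence ${\rm Sq}(A)$ is the group of unit classes in ${\rm Sq}(F_x)$, and has index at most $2^n$. Choose coset representatives $\gamma$.

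For each $\gamma$, use Springer's theorem to write
$$\mathrm{Tr}_{F_x/F_x^{\rm nr}}(\langle\gamma\rangle\theta)=\varphi_1+\langle\pi\rangle\varphi_2,\qquad q=\psi_1+\langle\pi\rangle\psi_2,$$
with $\varphi_j\in W(A)$ and $\psi_j\in W(\kappa(x))$. Since $\theta$ has even rank, $\varphi_1$ and $\varphi_2$ have the same rank modulo 2 on each factor of $A$. We have thus obtained a system $(*)$, which we denote by $(x,\gamma)$.

Unramified transfers commute with residues. Therefore $\gamma u$ is a solution over $K_x$ if and only if $u\in{\rm Sq}(A)$ solves $(x,\gamma)$. The same holds over $K_\wp$ for $u\in{\rm Sq}(A_v)$, where $v$ is the place corresponding to $\wp$.

Choose a set $S_x$ of places of $\kappa(x)$ that is large for all the systems $(x,\gamma)$ and contains the branches at crossing points. Let $B(x,\gamma)$ be the group $B$ of 2.2. Let $P(v)$ be the closed point underlying $v$, and set
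$$\mathcal C(E,q)=\prod_P\mathcal C_P,$$
where $P$ runs over the points $P(v)$, for all $x$ and all $v\in S_x$.

**Definition.** An element $(c_P)\in\mathcal C(E,q)$ is *balanced at $x$* if there is a representative $\gamma$ such that:

1. for each $v\in S_x$, the class of $c_{P(v)}$ on the branch $v$ is $\gamma z_v$, with $z_v\in{\rm Sq}(A_v)$;
2. the system $(x,\gamma)$ satisfies (D);
3. $\sum_{v\in S_x}(\beta,z_v)_v=0$ for all $\beta\in B(x,\gamma)$.

Theorem 2.2.1 now gives the following.

**Proposition 3.3.1.** *The element $(c_P)$ is balanced at $x$ if and only if some solution over $K_x$ has class $c_{P(v)}$ on every branch $v\in S_x$.*

### 3.4. Exceptional vertices

Let $Q$ be a crossing point above $P$, and set $N_P=2|f^\times|$. The exceptional curves above $Q$ on subdivisions correspond to the monomial valuations $\nu_{a,b}$. Here $a,b$ are coprime positive integers, $\nu_{a,b}(s)=a$ and $\nu_{a,b}(t)=b$. On a given subdivision, these curves form a chain ordered by $b/a$. Each has a first and a second end, facing $s=0$ and $t=0$ respectively.

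Let $\mathcal R_{a,b}\subset\mathcal C_P\times\mathcal C_P$ be the set of pairs of classes taken at the two ends by the solutions over $K_x$, where $x$ is the vertex defined by $\nu_{a,b}$. This relation contains the diagonal, because $K_P\subset K_x$.

**Proposition 3.4.1.** *The relation $\mathcal R_{a,b}$ depends only on $(a,b)$ modulo $N_P$.*

**Proof.** Let $\nu,\nu'$ be the valuations of two congruent pairs, and let $x,x'$ be their vertices. Both valuations have decomposition group $G_Q$. Regard them as linear forms on the lattice $s^{\mathbf Z}t^{\mathbf Z}$. As they are primitive and congruent, there is $\omega\in{\rm SL}_2(\mathbf Z)$ with $\omega\equiv1\pmod{N_P}$ and $\nu'\circ\omega=\nu$.

Let $\omega$ act on $\bar\Lambda=f^\times s^{\mathbf Z}t^{\mathbf Z}$, trivially on $f^\times$. In $\bar\Lambda$, the group $G_Q$ multiplies $s$ and $t$ by elements of $f^\times$. Hence $\omega$ commutes with $G_Q$, and $\omega(\lambda)/\lambda$ is always the square of a $G_Q$-invariant element. By 1.2, the monomial classes of $L_Q^H$ are the classes of $\bar\Lambda^H$ modulo squares. So $\omega$ fixes every monomial class of every intermediate field.

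The residue field of $\nu$ is $f(z)$, where $z=s^bt^{-a}$, and the kernel of $\nu$ on $\bar\Lambda$ is $f^\times z^{\mathbf Z}$. Since $\det\omega=1$, the map $\omega$ sends $z$ to the corresponding element $z'$ for $\nu'$. It therefore induces a $G_Q$-equivariant isomorphism $f(z)\to f(z')$ respecting the two ends. In particular, $\nu$ and $\nu'$ have the same inertia group $I$.

A factor $L_\nu^H$ of $F_x$ has maximal unramified subextension $L_\nu^{HI}$. Up to a purely inseparable base change, which we may ignore, its residue extension over $\kappa(x)$ is $f(z)^H/f(z)^{G_Q}$. The same holds for $x'$.

In 3.3, we may take the classes of $\gamma$ and $\pi$ to be monomial, and use the same ones for $x$ and $x'$. By Lemma 3.2.1(d), the two Witt classes displayed in 3.3 are monomial. So they are sums of forms $\langle\lambda\rangle$ and $\langle\pi\lambda\rangle$ with $\lambda$ monomial and $\nu(\lambda)=0$. Replacing each $\lambda$ by $\omega(\lambda)$ leaves these Witt classes unchanged, and gives their decompositions at $x'$. Thus $f(z)\to f(z')$ carries the system $(x,\gamma)$ to the system $(x',\gamma)$.

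At either end, a solution $\gamma u$ has class $\gamma\lambda$, with $\lambda$ monomial and $\nu(\lambda)=0$. The corresponding solution at $x'$ has class $\gamma\,\omega(\lambda)$ at that end, and this is the same element of $\mathcal C_P$. ∎

## §4. Embedding criteria and the Hasse principle

### 4.1. Sufficient conditions

By the completions of $K$, we mean those at all discrete valuations.

**Lemma 4.1.1.** *If $(E,q)$ is realizable over every $K_x$, it is realizable over all completions of $K$.*

**Proof.** There is a solution on every branch, hence over every $K_P$ by Corollary 3.2.2. Apply (P4). ∎

**Proposition 4.1.2.** *Assume that ${\rm disc}(q)={\rm disc}(E)$. Let a solution $\alpha_x$ over $K_x$ be given for each vertex, and a solution $\alpha_P$ over $K_P$ for each crossing point. If their square classes agree on all branches at crossing points, then $(E,q)$ is realizable.*

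**Proof.** By approximation we may take $\alpha_x\in F^\times$. Apply (P3) to the variety of isometries between $q_{\alpha_x}$ and $q$. It shows that $\alpha_x$ is a solution over $K_U$ for a dense affine open $U\subset x$, which we take to avoid the crossing points.

At each of the finitely many non-crossing points $P$ outside these open sets, Corollary 3.2.2 gives a solution $\alpha_P$ that agrees with $\alpha_x$ on the only branch. By (P1) for the group $R_{F/K}\mu_2$, all these square classes come from one $\alpha\in F^\times$.

The form $q_\alpha\oplus-q$ is hyperbolic over every $K_U$ and $K_P$. By (P2), its anisotropic part has dimension at most 2. Its discriminant is trivial, so it is hyperbolic. ∎

**Corollary 4.1.3.** *Suppose that the Galois group of the splitting field of $E$ has cyclic Sylow 2-subgroups, or that $E$ extends to a finite étale cover of a normal projective model of $K$. Then $(E,q)$ is realizable if and only if ${\rm disc}(q)={\rm disc}(E)$ and it is realizable over all completions.*

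**Proof.** In the second case, choose $\mathcal X$ dominating the given model. In both cases, the Galois group of $E\otimes K_P$ over $K_P$ then has a cyclic Sylow 2-subgroup $\langle g\rangle$. By Proposition 4.1.2, it suffices to show that any two solutions on the branches at a crossing point $P$ come, up to squares, from one solution over $K_P$. By weak approximation we may ignore the split factors of $E\otimes K_P$, and work modulo norms.

Let $E_w/F_w$ be a non-split factor. The element $g$ has an odd number of orbits of minimal length on the embeddings of $F_w$. Each of these lifts to one orbit on the embeddings of $E_w$, and every longer orbit lifts to two. So $g$ acts as an odd permutation. Hence ${\rm disc}(E_w)=d$, where $K_P(\sqrt d)$ is the unique quadratic subfield of the splitting field.

Write $E_w=K_P(\xi)$ with $\sigma(\xi)=-\xi$. Let $h$ be the minimal polynomial of $\xi^2$, of degree $r$. By Euler's formula, the span of $1,\xi,\dots,\xi^{r-2}$ is totally isotropic for $q_{1/h'(\xi^2)}$. After scaling, we obtain $\beta_w$ with $q_{\beta_w}=\langle1,-d\rangle$ in $W(K_P)$.

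On a branch $\wp$, the factor $F_w$ has four classes modulo norms, and the multiples of $\langle1,-d\rangle$ have four isometry classes. So every solution on $\wp$ is, modulo norms, of the form $(\lambda_w\beta_w)_w$ with $\lambda_w\in K_P^\times$ monomial. By Lemma 3.2.1(c), the equality $q=\sum_w\langle\lambda_w\rangle\langle1,-d\rangle$ then holds in $W(K_P)$.

By Jacobson's theorem, the families $(\lambda_w)$ of the two branches come from two orthogonal bases of the same hermitian space over $K_P(\sqrt d)$. Choose a basis close to the first at one branch and close to the second at the other. Gram–Schmidt orthogonalization gives the required solution. ∎

### 4.2. A necessary and sufficient condition

Choose $L$ so that it splits $E$ and contains the square roots of the entries of a diagonalization of $q$. Let $\mathcal Y_0$ be any model. Let $\mathcal Y$ be a subdivision that contains, above each crossing point $P$ of $\mathcal Y_0/G$, all the $\nu_{a,b}$ with
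$$a\le N_P,\qquad b/a\le8^nN_P.$$
Form $\mathcal C(E,q)$ on $\mathcal X=\mathcal Y/G$ as in 3.3.

**Theorem 4.2.1.** (a) *The group $O(q)$ contains a maximal torus of type $(E,\sigma)$ over all completions of $K$ if and only if, for every vertex $x$, some element of $\mathcal C(E,q)$ is balanced at $x$.*

(b) *The group $O(q)$ contains a maximal torus of type $(E,\sigma)$ over $K$ if and only if ${\rm disc}(q)={\rm disc}(E)$ and some element of $\mathcal C(E,q)$ is balanced at all vertices.*

**Proof.** (a) If there are solutions over all the $K_x$, then every $\mathcal C_P$ is non-empty by Corollary 3.2.2. The classes of a solution over $K_x$ on $S_x$ therefore extend to an element of $\mathcal C(E,q)$, and this element is balanced at $x$. The converse follows from Proposition 3.3.1 and Lemma 4.1.1.

(b) Sufficiency follows from Propositions 3.3.1 and 4.1.2. Conversely, let $\alpha\in F^\times$ be a solution.

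**Step 1.** There is a subdivision $\mathcal Y'$ of $\mathcal Y_0$ on which $\alpha$ is monomial at all crossing points. Indeed, consider the horizontal components of the divisors of the conjugates of $\alpha$ in $L$. Each of their branches through a crossing point gives finite positive values to $s$ and $t$. Blowing up performs Euclid's algorithm on these values. After finitely many steps, none of these components meets a crossing point.

**Step 2.** Fix a crossing point $P$ of $\mathcal Y_0/G$. Along the chain above $P$ on $\mathcal Y'/G$, the element $\alpha$ defines a sequence $c_0,\dots,c_r$ in $\mathcal C_P$. Its first and last terms are the classes of $\alpha$ on the two branches at $P$. Each pair $(c_{i-1},c_i)$ belongs to some $\mathcal R_{a_i,b_i}$. Deleting the segments between equal terms, we may assume that $r<8^n$.

For each $i$, there is a coprime pair $(a,b)\equiv(a_i,b_i)\pmod{N_P}$ with
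$$1\le a\le N_P,\qquad(i-1)N_P<b/a\le iN_P.$$
To see this, note that $a$ is determined, that $b$ runs through all residues modulo $aN_P$, and that $\gcd(a,b_i,N_P)=1$. The Chinese remainder theorem then gives $b$.

These $r$ vertices occur on $\mathcal X$, in the right order. By Proposition 3.4.1, the $i$-th of them has a solution with classes $c_{i-1}$ and $c_i$ at its ends. At the other exceptional vertices above $P$, take the appropriate $c_i$ itself as a solution.

**Step 3.** At the vertices coming from $\mathcal Y_0$, take the solution $\alpha$. We now have a solution at every vertex of $\mathcal X$. At each crossing point, the two adjacent solutions define the same monomial class. Their classes on the sets $S_x$ thus define an element of $\mathcal C(E,q)$. It is balanced at all vertices by Proposition 3.3.1. ∎

## §5. An example – colourings of graphs

Let $Y=\{y\in\mathbf F_2^3\mid y_1+y_2+y_3=0\}$. Consider a finite system of equations
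$$\sum_{x\in T}y(x)=\epsilon_T,$$
with $\epsilon_T\in Y$ and unknowns $y(x)\in Y$. Assume that its bipartite incidence graph $\Gamma$ is connected, and that all its vertices have positive even degree.

**Proposition 5.1.1.** *Let $p$ be an odd prime. There is a $p$-adic function field $K$, having a regular model with dual graph $\Gamma$, and a pair $(E,q)$ over $K$ of dimension 12, with the following properties. We have ${\rm disc}(q)={\rm disc}(E)$, and the pair is realizable over all completions. It is realizable over $K$ if and only if the system has a solution with all $y(x)\ne0$.*

**Proof.** **Step 1. The algebra.** Over a sufficiently large unramified extension of $\mathbf Z_p$, choose a regular projective curve $\mathcal X$ whose closed fibre is reduced and consists of projective lines crossing at rational points, with dual graph $\Gamma$ [Ba, Appendix B]. On each line $x$, choose a function $g_x$ whose zeros and poles are simple and are exactly the nodes. Then make the unramified quadratic extension of the base. All the previous unit constants, including $-1$, become squares.

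Take the square class of $pg_x$ on the line of an unknown, and that of $g_x$ on the line of an equation. At a node, let $s=0$ be the line of the unknown and $t=0$ that of the equation. On the branches, both classes equal that of $s$. By (P1), there is $b\in K^\times$ with odd valuation exactly along the lines of the unknowns. We normalize its valuations at the vertices to be 0 or 1.

Let $a\in R^\times$ be a non-square, and set
$$(a_1,a_2,a_3)=(a,b,ab),\qquad F_i=K(\sqrt{a_i}),\qquad L=K(\sqrt a,\sqrt b).$$
Take $F=F_1\times F_2\times F_3$ and $E=L^3$. The normalization of $\mathcal X$ in $L$ is a model in the sense of 3.1.

For $\alpha=(\alpha_i)$, the form $q_{\alpha_i}$ is similar to the norm form of the quaternion algebra
$$Q_i=(a_iN_{F_i/K}(\alpha_i),a_j),$$
where $j\ne i$ is arbitrary. In particular, $Q_i$ is split by both fields $F_j$ with $j\ne i$. For $y\in Y$, let $\alpha(y)$ have component 1 where $y_i=1$, and $\sqrt{a_i}$ where $y_i=0$. These components give the forms $\langle2\rangle\langle1,a,b,ab\rangle$ and a hyperbolic form respectively. So $q_{\alpha(y)}$ is hyperbolic.

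**Step 2. The form.** At an unknown $x$, set
$$q_x=\langle2\rangle\langle1,a,b,ab\rangle\langle1,h_x\rangle\in W(K_x).$$
Here $h_x$ is a unit whose residue is a non-zero square at the nodes and has a simple zero at some rational point. Taking residues shows that $q_x\ne0$.

At an equation $T$, set $q_T=0$ if $\epsilon_T=0$. Otherwise, for each of the two indices $j$ with $\epsilon_{T,j}=1$, choose a place $v_j$ of $\kappa(T)$ at which $a_j$ is a square and the other two $a_i$ are not. Let $q_T$ be the unramified lift of the norm form of the quaternion algebra ramified at these two places.

All these classes vanish on the branches at the nodes. Represent them by diagonal forms over $K$ of dimension 12 and trivial discriminant. On small open sets $U$, their entries are units times powers of $p$. At the remaining closed points, choose monomial forms that agree with them on the branches, hyperbolic at the nodes. By (P1) for ${\rm SO}_{12}$, we obtain a form $q$ of trivial discriminant for which the model is adapted.

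**Step 3. Construction of solutions.** Let $x$ be an unknown and let $y\ne0$. Multiply one of the components of $\alpha(y)$ that equal 1 by $h_x$. This gives a solution over $K_x$ with class $\alpha(y)$ at every node.

Let $T$ be an equation, and let elements $y_v\in Y$ with sum $\epsilon_T$ be given at its nodes. Over $\kappa(T)$, take the local class $\alpha(y_v)$ at each node $v$. At $v_j$, take a non-norm at one place of the $j$-th factor. Take 1 everywhere else.

For each $i$, the local invariants of $Q_i$ add up to zero. Since $Q_i=(a,b)+{\rm cor}(\alpha_i,a_j)$, class field theory gives a global element with these classes modulo norms. Multiplying by a norm, we give it exactly the square classes $\alpha(y_v)$ at the nodes. Its form has the same discriminant and Clifford invariant as the residue form of $q_T$. So its lift is a solution over $K_T$.

Each equation on its own has a solution in $Y$. Hence $(E,q)$ is realizable over all completions by Lemma 4.1.1. If the whole system has a nowhere zero solution, Proposition 4.1.2 shows that $(E,q)$ is realizable over $K$.

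**Step 4. The converse.** Let $\alpha$ be a solution over $K$, so that $Q_1+Q_2+Q_3=c(q)$. On a branch at a node, the group ${\rm Br}_2$ has the basis $(a,b),(a,t),(b,t)$. Since $Q_i$ is split by two of the $F_j$, it equals $y_i\cdot(a,b)$ there, for some $y_i\in\mathbf F_2$. As $c(q)$ vanishes on the branch, we have $y\in Y$.

The two branches at a node $P$ give the same $y$. Indeed, at a height one prime of $\widehat{\mathcal O}_{\mathcal X,P}$ other than $(s)$ and $(t)$, the residue of $Q_i$ lies in $\{1,a_j\}\cap\{1,a_l\}$, where $\{i,j,l\}=\{1,2,3\}$. If it were non-trivial, then $a_i$ would be a square in the completion. This would give $Q_j=Q_l=0$ there, hence $Q_i=c(q)=0$, a contradiction. So $Q_i$ is unramified outside $st=0$. By [Sa, 1.2], it is a combination of $(a,s),(a,t),(s,t)$ over $K_P$, which proves the assertion.

At an unknown $x$, each of $Q_2,Q_3$ is split by $K_x(\sqrt a)$ and by one of the ramified extensions $K_x(\sqrt b)$, $K_x(\sqrt{ab})$. So they lie in $\{0,(a,b)\}$ over $K_x$. The same holds for $Q_1$, since $c(q_x)=0$. Thus all nodes on $x$ give the same element $y(x)$. It is non-zero because $q_x\ne0$.

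At an equation $T$, the residues of $a$ and $b$ are independent modulo squares, so the $Q_i$ are unramified. At a place of $\kappa(T)$ other than a node, some $a_j$ is a square. There $Q_i=0$ for $i\ne j$, and $Q_j=c(q)$. Reciprocity for the three classes $Q_i$ now gives $\sum_{x\in T}y(x)=\epsilon_T$. ∎

Let $H$ be a connected graph with at least one edge, and write $Y\setminus\{0\}=\{r_1,r_2,r_3\}$. Take an unknown for each vertex and each edge of $H$, and three further unknowns $w,w',w''$. Write each of the following equations twice:
$$w+w'=r_2,\qquad w+w''=r_3,\qquad y(i)+y(j)+y(e)+w=r_1\quad\text{for each edge }e=\{i,j\}.$$
In a nowhere zero solution, the first two equations force $w=r_1$. The others then say that $y(i)\ne y(j)$ for every edge $\{i,j\}$. Hence the resulting torus embeds over every completion, and it embeds over $K$ exactly when $H$ is 3-colourable.
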